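# Ulam's Ergodic Problem for Volterra Operators in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Volterra operator is the discrete-time replicator dynamic of a symmetric zero-sum game. Ulam conjectured in 1960 that time averages converge along every orbit of a quadratic stochastic operator, and in 1978 Zakharevich refuted this with a Volterra operator on three species. Determining when the averages of a Volterra operator converge has remained open for a general number of species. We prove that, for every Volterra operator and every initial point, the time averages converge if and only if the orbit itself converges. We deduce a test by linear programming that tells whether the averages diverge almost everywhere or converge on an open set. We also give an algebraic condition that is necessary and sufficient for ergodicity when the interactions are weak or all nonzero. Without such a restriction, we show that no criterion by polynomial inequalities exists for four or more species.

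## 1 Introduction

A population of $m$ competing species is described by a point $x$ of the probability simplex $\Delta\subset\mathbb R^m$ and a skew-symmetric matrix $A$ with entries $a_{ij}\in[-1,1]$. The entry $a_{ij}$ is the advantage of species $i$ over species $j$. The *Volterra operator* $V=V_A$ gives the next generation:
$$
V(x)_i=x_i\bigl(1+(Ax)_i\bigr),\qquad i=1,\dots,m. \tag{1.1}
$$
These are the quadratic stochastic operators in which each offspring has the type of one of its parents. Equivalently, (1.1) is the linear multiplicative weights update in self-play on the zero-sum game $A$.

We write the orbit and its time averages as
$$
x^{(t)}=V^t(x^{(0)}),\qquad \hat x^{(t)}=\frac1t\sum_{s=0}^{t-1}x^{(s)} .
$$
The operator is called *ergodic* if $\hat x^{(t)}$ converges for every initial point, and *regular* if $x^{(t)}$ does.

On the basis of numerical experiments, Ulam [14] conjectured that every quadratic stochastic operator is ergodic. Zakharevich [15] showed that this fails for (1.1) when $A$ is the rock–paper–scissors matrix, and Ganikhodzhaev and Zanin [4] extended his result to all cyclic $3\times3$ matrices. Ganikhodzhaev and Rozikov [7, Problem 5] ask for necessary and sufficient conditions on $A$ for ergodicity in every dimension. A decade later, Qaralleh and Mukhamedov [11] noted that there was still no general theorem on non-ergodicity in higher dimensions.

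With three species, a non-convergent orbit follows the boundary of the triangle, and one can estimate how long it stays near each vertex. In higher dimensions no such description is available. There can be many competing cycles, and there can be continua of fixed points along which an orbit drifts slowly.

We show that a description of the orbit is not needed: averaging never turns a divergent orbit of (1.1) into a convergent one. In particular, ergodicity is equivalent to regularity. The theorem requires no genericity assumption on $A$ or on the initial point. We then use it to derive conditions on the matrix, and to show how far algebraic conditions can go.

### 1.1 Related work

**Volterra operators.** Ganikhodzhaev [6] developed the general theory using tournaments and Lyapunov functions of the form $\prod_i x_i^{p_i}$. Saburov [12] related regularity to transitivity of the tournament. The non-ergodicity results known to us concern few species or special families. Besides [15, 4], they include the analysis of five-species operators with $a_{ij}=\pm1$ in [3].

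**Zero-sum dynamics.** For the continuous-time replicator equation of a zero-sum game with a unique interior equilibrium, relative entropy is conserved and the time averages of interior orbits converge [9]. Akin and Losert [1] used the same entropy to show that discrete time drives orbits away from an interior equilibrium. Bailey and Piliouras [2] proved a similar statement for multiplicative weights. Our energy is a small correction of this classical function.

Monotonicity of the entropy does not by itself decide what happens to the averages, since an orbit might spiral outward while its averages settle down. Gaunersdorfer [5] showed how geometrically growing sojourn times make the averages diverge near an attracting heteroclinic cycle. Our main proof assumes no such cycle.

## 2 Preliminaries

**Notation.** Let $[m]=\{1,\dots,m\}$, and let $\Delta^\circ$ be the set of points of $\Delta$ with all coordinates positive. We write $\|\cdot\|$ for the Euclidean norm and $A_S$ for the principal submatrix indexed by $S\subseteq[m]$. Species $i$ *beats* $j$ if $a_{ij}>0$. A set $S$ is *neutral* if $A_S=0$.

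### 2.1 Equilibria and the essential set

An *equilibrium* is a point $q\in\Delta$ with $Aq\le0$. Since $q^\top Aq=0$, it has $(Aq)_i=0$ whenever $q_i>0$. It is *strictly complementary* if $(Aq)_j<0$ whenever $q_j=0$.

**Lemma 2.1.** *Strictly complementary equilibria exist, and they all have the same support.*

This is a standard consequence of a theorem of Tucker; see Appendix A. We call the common support the *essential set* $E=E(A)$. It can be found by linear programming.

### 2.2 The dynamic in logarithmic coordinates

We have $1+(Ax)_i=\sum_jx_j(1+a_{ij})\ge x_i$, so $V$ preserves supports. An orbit with support $U$ is an interior orbit of $V_{A_U}$. It therefore suffices to study orbits in $\Delta^\circ$.

For such an orbit put $g^{(t)}=Ax^{(t)}\in(-1,1]^m$ and $h(z)=z-\log(1+z)$. Since $h(0)=0$ and $h'(z)=z/(1+z)$,
$$
h(z)\ge z^2/4\qquad(-1<z\le1). \tag{2.1}
$$
The *accumulated loss* of species $i$ is the non-decreasing sequence $H_i(t)=\sum_{s<t}h(g^{(s)}_i)$. Taking logarithms in (1.1) and summing gives
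$$
\log x_i^{(t)}=\log x_i^{(0)}+t\,(A\hat x^{(t)})_i-H_i(t). \tag{2.2}
$$

For $p\in\Delta$, the relative entropy is $D_p(x)=\sum_{i:\,p_i>0}p_i\log(p_i/x_i)$. Pinsker's inequality states that $D_p(x)\ge\frac12\|x-p\|_1^2$. By skew-symmetry,
$$
D_p(x^{(t+1)})-D_p(x^{(t)})=\sum_jx_j^{(t)}(Ap)_j+\sum_ip_i\,h(g_i^{(t)}). \tag{2.3}
$$

## 3 Main Results

### 3.1 Convergent averages force convergent orbits

**Theorem 3.1.** *For every Volterra operator and every $x^{(0)}\in\Delta$, the averages $\hat x^{(t)}$ converge if and only if the orbit $x^{(t)}$ converges. In particular, a Volterra operator is ergodic if and only if it is regular.*

The proof rests on three facts about an orbit whose averages converge to $p$. First, a corrected relative entropy from $p$ is non-decreasing and grows at most linearly. Second, if $[T,2T)$ is cut into $k$ equal windows, then on all but $m$ of them we can identify approximate conservation laws. Third, unless the orbit converges, these laws allow a window to average to $p$ only if the entropy grows by a fixed factor across it. Since $k$ is arbitrary, the entropy would then grow faster than linearly.

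Stronger averaging does not help. By the Hardy–Littlewood Tauberian theorem [8], a nonnegative sequence with convergent Abel means has convergent Cesàro means. So Theorem 3.1 also holds for Abel means, and hence for Cesàro means of every positive order.

### 3.2 A dichotomy for typical orbits

Let $\mathcal C(A)$ be the set of points of $\Delta^\circ$ whose time averages converge.

**Theorem 3.2.** *Let $E$ be the essential set of $A$.*

1. *If $A_E\ne0$, then $\mathcal C(A)$ is meagre and has Hausdorff dimension at most $m-1-\operatorname{rank}A_E$. In particular, it has measure zero. If moreover $E=[m]$, it contains only fixed points.*
2. *If $A_E=0$, then $\mathcal C(A)$ is open and nonempty.*
3. *Suppose $a_{ij}\ne0$ for all $i\ne j$. If one species beats all the others, then $\mathcal C(A)=\Delta^\circ$. Otherwise the averages diverge for almost every initial point.*

### 3.3 Conditions on the matrix

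Ergodicity concerns all faces of the simplex at once. The relevant condition is the following.

> **(N)** Every nonempty $S\subseteq[m]$ for which $A_S$ has a strictly positive null vector is neutral.

**Theorem 3.3.**

1. *Condition (N) holds if and only if, in every face of $\Delta$, the points with convergent averages have positive measure in that face. In particular, (N) is necessary for ergodicity.*
2. *For every $A$ there is $\varepsilon_0\in(0,1]$ such that, for $0<\varepsilon\le\varepsilon_0$, the operator $V_{\varepsilon A}$ is ergodic if and only if (N) holds.*
3. *If $a_{ij}\ne0$ for all $i\ne j$, then ergodicity, condition (N), and acyclicity of the relation "beats" are equivalent.*

Part 3 can also be obtained by applying [4] to a three-species face, and we include it for completeness. That argument says nothing about interior orbits, which are the subject of Theorem 3.2.

### 3.4 No algebraic criterion in general

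Theorem 3.3 does not give a closed-form test of ergodicity for matrices with both vanishing and strong interactions. Our last result shows that no polynomial test exists for these.

For $\alpha\in(0,1)^4$, consider the four-cycle operator, with indices modulo $4$:
$$
V(x)_i=x_i\,(1+\alpha_{i-1}x_{i-1}-\alpha_ix_{i+1}). \tag{3.1}
$$
Put $u_i=\log(1+\alpha_i)$ and $d_i=-\log(1-\alpha_i)$, so that $0<u_i<d_i$.

**Theorem 3.4.** *The operator (3.1) is ergodic if $u_1u_3>d_2d_4$ or $u_2u_4>d_1d_3$. It is not ergodic if $u_1u_3<d_2d_4$ and $u_2u_4<d_1d_3$. Consequently, for every $m\ge4$, the set of matrices $A$ for which $V_A$ is ergodic is not semialgebraic.*

## 4 Analysis of Time Averages

This section sets out the lemmas behind the theorems. Their proofs are in Sections 5 and 6.

In Sections 4.1–4.3 we fix an orbit in $\Delta^\circ$ with $\hat x^{(t)}\to p$, and we set
$$
S=\{i:p_i>0\},\qquad Z=\{j:(Ap)_j=0\},\qquad N=\{j:(Ap)_j<0\}.
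$$
We do not assume that $p$ is an equilibrium.

### 4.1 The energy

The only negative terms in (2.3) come from species in $N$. We compensate for them in advance.

**Definition 4.1 (Energy).** Let $D(t)=D_p(x^{(t)})$ and
$$
R(t)=\sum_{s\ge t}\sum_{j\in N}x_j^{(s)},\qquad \Psi(t)=D(t)-2R(t).
$$

**Lemma 4.1.** *The sequence $R(t)$ is finite and tends to zero exponentially, and $\Psi(t)=O(t)$. Moreover, there is $c>0$ such that for all $t$,*
$$
\Psi(t+1)-\Psi(t)\ \ge\ c\Bigl(\sum_{j\notin Z}x_j^{(t)}+\sum_{i\in S}h(g_i^{(t)})\Bigr). \tag{4.1}
$$

Thus the energy controls the influence of every species outside $Z$. To handle the species in $Z$, we divide time into windows.

### 4.2 Settled windows

For a positive integer $T$, define
$$
\theta_T=\sqrt T+\max_{j\in Z}\ \max_{1\le t\le2T}\ t\,\bigl|(A\hat x^{(t)})_j\bigr|,
$$
where the maximum is $0$ if $Z$ is empty. Since $(A\hat x^{(t)})_j\to0$ for $j\in Z$, we have $\theta_T=o(T)$.

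Fix a positive integer $k$ and let $T$ be a multiple of $k$. Cut $[T,2T)$ into $k$ *windows* $[a,b)$ of length $T/k$.

**Definition 4.2 (Settled window).** On a window $[a,b)$, a species $j\in Z$ is *extinct* if $H_j(a)\ge\theta_T$, and *quiet* if $H_j(b)<\theta_T$. The window is *settled* if every $j\in Z$ is extinct or quiet.

**Lemma 4.2.** *At least $k-m$ of the windows are settled. On a window $[a,b)$:*

1. *an extinct species satisfies $x_j^{(t)}\le e^{-\sqrt T}$ for $a\le t<b$;*
2. *a quiet species satisfies $\frac1{b-a}\sum_{t=a}^{b-1}|g_j^{(t)}|\le2\sqrt{k\theta_T/T}$.*

### 4.3 Arguments for convergence of the orbit

The main estimate says that every settled window multiplies the energy.

**Lemma 4.3.** *Suppose $x^{(t)}$ does not converge to $p$. Then there is $\lambda>1$ with the following property. For every $k$ and all sufficiently large multiples $T$ of $k$, each settled window $[a,b)$ satisfies*
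$$
\Psi(b)\ge\lambda\Psi(a)>0 .
$$

Because $\lambda$ does not depend on $k$, this is incompatible with $\Psi(t)=O(t)$.

### 4.4 Arguments for the matrix criteria

After Theorem 3.1, it remains to decide which orbits converge. The energy identifies the possible limits.

**Lemma 4.4.** *If an orbit in $\Delta^\circ$ converges, its limit is a strictly complementary equilibrium. If also $E=[m]$, the orbit is constant.*

In the other direction we use the following test.

**Lemma 4.5.** *Let $p\in\Delta$ have neutral support $S$, and suppose*
$$
b_j:=\sum_{i\in S}p_i\log(1+a_{ij})>0\qquad\text{for all }j\notin S .
$$
*Then every orbit in $\Delta^\circ$ converges. In particular, this holds if one species beats all the others.*

The logarithms in this test account for the transcendental threshold in Theorem 3.4.

## 5 Proofs for convergence of the orbit

We keep the notation of Sections 4.1–4.3.

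### 5.1 Proof of Lemma 4.1

For $j\in N$, identity (2.2) gives $\log x_j^{(t)}\le t\,((Ap)_j+o(1))$. Hence $R(t)$ is finite and decays exponentially.

By (2.3),
$$
\Psi(t+1)-\Psi(t)=\sum_{j\notin N}(Ap)_j\,x_j^{(t)}+\sum_{j\in N}\bigl(2+(Ap)_j\bigr)x_j^{(t)}+\sum_{i\in S}p_i\,h(g_i^{(t)}).
$$
The coefficient of $x_j^{(t)}$ is zero for $j\in Z$. It is positive for $j\notin Z$, since $|(Ap)_j|\le1$. This proves (4.1). In particular, $\Psi$ is non-decreasing.

For the growth bound, fix $i\in S$. The average of $x_i^{(s)}$ over $s\in[t,2t)$ tends to $p_i$. So for large $t$ there is $s\in[t,2t)$ with $x_i^{(s)}\ge p_i/2$. By (2.2) at time $s$,
$$
H_i(t)\le H_i(s)\le\log(2/p_i)+2t .
$$
By (2.2) at time $t$, it follows that $-\log x_i^{(t)}=O(t)$. Therefore $\Psi(0)\le\Psi(t)\le D(t)=O(t)$. ∎

### 5.2 Proof of Lemma 4.2

A species $j\in Z$ is neither extinct nor quiet exactly when $H_j(a)<\theta_T\le H_j(b)$. As $H_j$ is non-decreasing, this happens on at most one window. So at most $m$ windows are unsettled.

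If $j$ is extinct and $a\le t<b$, then (2.2) gives
$$
\log x_j^{(t)}\le t\,|(A\hat x^{(t)})_j|-\theta_T\le-\sqrt T .
$$
If $j$ is quiet, then (2.1) gives $\sum_{t=a}^{b-1}(g_j^{(t)})^2\le4\theta_T$. The Cauchy–Schwarz inequality yields the stated bound. ∎

### 5.3 Proof of Lemma 4.3

By Pinsker's inequality, $D(t)$ does not tend to zero. Since $\Psi$ is non-decreasing and $D-\Psi\to0$, there is $\delta>0$ such that $\Psi(t)\ge\delta$ for all large $t$.

Fix $k$. Below, $O(\cdot)$ and $o(\cdot)$ refer to $T\to\infty$ and are uniform over the settled windows. Let $[a,b)$ be such a window, let $Q\subseteq Z$ be its set of quiet species, and write $\operatorname{avg}$ for the average over $t\in[a,b)$. Since $b/(b-a)\le2k$,
$$
\operatorname{avg}x^{(t)}=\frac{b\,\hat x^{(b)}-a\,\hat x^{(a)}}{b-a}=p+o(1). \tag{5.1}
$$
In particular, the mass $y(t)=\sum_{j\notin S}x_j^{(t)}$ satisfies $\operatorname{avg}y(t)=o(1)$.

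**Step 1: the energy is bounded by an inner product.** Define $\ell^{(t)}\in\mathbb R^m$ by $\ell_i^{(t)}=\log(x_i^{(t)}/p_i)$ for $i\in S$, and $\ell^{(t)}_i=0$ otherwise. Using $\log z\ge1-1/z$,
$$
\langle x^{(t)}-p,\ell^{(t)}\rangle=D(t)+\sum_{i\in S}x_i^{(t)}\log\frac{x_i^{(t)}}{p_i}\ \ge\ D(t)-y(t).
$$
On the window we have $D(t)\ge\Psi(t)\ge\Psi(a)$, so
$$
\Psi(a)\le\operatorname{avg}\,\langle x^{(t)}-p,\ell^{(t)}\rangle+o(1). \tag{5.2}
$$

We also need the size of $\ell^{(t)}$. For $i\in S$ we have $\ell_i^{(t)}\le\log(1/p_i)$, and hence
$$
-p_i\ell_i^{(t)}=D(t)+\sum_{j\in S\setminus\{i\}}p_j\ell_j^{(t)}\le D(t)+\log m .
$$
Thus $\|\ell^{(t)}\|=O(1+D(t))$. As $D=\Psi+o(1)$ and $\Psi(b)\ge\delta$, this gives
$$
\|\ell^{(t)}\|=O(\Psi(b))\qquad(a\le t<b). \tag{5.3}
$$

**Step 2: on average, the orbit is close to a subspace.** Let
$$
L=\{v\in\mathbb R^m:\ v_j=0\text{ for }j\notin S,\quad (Av)_j=0\text{ for }j\in Q\},
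$$
and let $\Pi$ be the orthogonal projection onto $L$. Since $Q\subseteq Z$, we have $p\in L$.

A linear map is bounded below on the orthogonal complement of its kernel, and there are only finitely many possible sets $Q$. Hence, for a constant $C$ depending only on $A$ and $S$,
$$
\|x^{(t)}-\Pi x^{(t)}\|\le C\Bigl(y(t)+\sum_{j\in Q}|g_j^{(t)}|\Bigr).
$$
By (5.1), Lemma 4.2 and $\theta_T=o(T)$,
$$
\operatorname{avg}\|x^{(t)}-\Pi x^{(t)}\|=o(1). \tag{5.4}
$$

**Step 3: the projection of $\ell$ moves only when the energy grows.** For a unit vector $v\in L$, skew-symmetry gives
$$
\begin{aligned}
\langle v,\ell^{(t+1)}-\ell^{(t)}\rangle
&=v^\top Ax^{(t)}-\sum_{i\in S}v_i\,h(g_i^{(t)})\\
&=-\sum_{j\notin Q}x_j^{(t)}(Av)_j-\sum_{i\in S}v_i\,h(g_i^{(t)}).
\end{aligned}
$$
Here $|(Av)_j|\le\sqrt m$ and $|v_i|\le1$. Because the window is settled, each $j\notin Q$ is either outside $Z$ or extinct. By (4.1) and Lemma 4.2,
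$$
\|\Pi(\ell^{(t+1)}-\ell^{(t)})\|\le\frac{\sqrt m}{c}\bigl(\Psi(t+1)-\Psi(t)\bigr)+m^{3/2}e^{-\sqrt T}.
$$
Summing over at most $T$ steps, we obtain
$$
\|\Pi(\ell^{(t)}-\ell^{(a)})\|\le\frac{\sqrt m}{c}\bigl(\Psi(b)-\Psi(a)\bigr)+o(1)\qquad(a\le t<b). \tag{5.5}
$$

**Step 4: combining the estimates.** Since $\Pi p=p$,
$$
\begin{aligned}
\langle x^{(t)}-p,\ell^{(t)}\rangle
={}&\langle x^{(t)}-p,\ \Pi\ell^{(a)}\rangle
+\langle x^{(t)}-\Pi x^{(t)},\ \ell^{(t)}\rangle\\
&+\langle x^{(t)}-p,\ \Pi(\ell^{(t)}-\ell^{(a)})\rangle .
\end{aligned}
$$
The first term has average $o(\Psi(b))$ by (5.1) and (5.3). So does the second, by (5.4) and (5.3). For the third we use (5.5) and $\|x^{(t)}-p\|\le\sqrt2$.

Put $K=\sqrt{2m}/c$. Since $\Psi(b)\ge\delta$, inequality (5.2) becomes
$$
\Psi(a)\le K\bigl(\Psi(b)-\Psi(a)\bigr)+o(\Psi(b)).
$$
For large $T$ the last term is at most $\Psi(b)/2$. Therefore $\Psi(b)\ge\lambda\Psi(a)$ with $\lambda=(K+1)/(K+\frac12)>1$, which does not depend on $k$. ∎

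### 5.4 Proof of Theorem 3.1

A convergent sequence has convergent averages. For the converse, restrict to the support of $x^{(0)}$, so that the orbit is interior. Suppose $\hat x^{(t)}\to p$ but $x^{(t)}\not\to p$.

Take $\lambda$ from Lemma 4.3, choose $k$ with $\lambda^{k-m}\ge4$, and let $T_n=2^nk$. For large $n$, the energy is positive on $[T_n,2T_n]$. It grows by a factor of at least $\lambda$ on each of at least $k-m$ windows, and it does not decrease on the others. So $\Psi(T_{n+1})\ge4\Psi(T_n)>0$ for all large $n$. This contradicts the bound $\Psi(T_n)=O(2^n)$ from Lemma 4.1. ∎

## 6 Proofs for the matrix criteria

We will twice use the following bound. If $S$ is neutral and $y=\sum_{j\notin S}x_j$, then
$$
\|V(x)-x\|_1\le\sum_{i,j}|a_{ij}|\,x_ix_j\le2y . \tag{6.1}
$$

### 6.1 Proof of Lemma 4.4

Let $x^{(t)}\to p$. The averages also tend to $p$, so Lemma 4.1 applies. The energy is non-decreasing and tends to $0$, so $\Psi\le0$. That is, $D(t)\le2R(t)$. By Pinsker's inequality, $x^{(t)}\to p$ exponentially fast.

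If $(Ap)_j>0$, then $x_j^{(t)}$ eventually grows geometrically, which is impossible. So $p$ is an equilibrium.

If $(Ap)_j=0$, then $\sum_t|g_j^{(t)}|<\infty$. All the factors $1+g_j^{(t)}$ are positive, so their product has a positive limit, and $p_j>0$. Hence $p$ is strictly complementary.

If $E=[m]$, then $Ap=0$. Thus $R\equiv0$ and $D\equiv0$, and the orbit is constant. ∎

### 6.2 Proof of Lemma 4.5

The hypothesis implies $a_{ij}>-1$ for all $i\in S$ and $j\in[m]$. By concavity,
$$
\log(1+(Ax)_i)\ge\sum_jx_j\log(1+a_{ij})\qquad(i\in S).
$$
Since $S$ is neutral, the function $\phi(x)=\sum_{i\in S}p_i\log x_i$ satisfies
$$
\phi(V(x))-\phi(x)\ge\sum_{j\notin S}b_jx_j .
$$
As $\phi\le0$, the mass outside $S$ is summable along each interior orbit. By (6.1), the orbit converges. If $i$ beats all other species, take $S=\{i\}$. ∎

### 6.3 Proof of Theorem 3.2

By Theorem 3.1 and Lemma 4.4, $\mathcal C(A)$ consists of the interior points whose orbits converge to strictly complementary equilibria.

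**Part 1.** The case $E=[m]$ of the last assertion is Lemma 4.4. For the rest we follow the standard argument that unstable fixed points attract only a null set, as in [10]. We give the details because $DV$ may be singular on the boundary.

The derivative is
$$
DV(x)=\operatorname{diag}(\mathbf 1+Ax)+\operatorname{diag}(x)A .
$$
It satisfies $\mathbf 1^\top DV(x)=\mathbf 1^\top$, so it preserves the tangent space $W=\{v:\sum_iv_i=0\}$. For $x\in\Delta^\circ$, the matrix $\operatorname{diag}(x)^{-1}DV(x)$ is a positive diagonal matrix plus a skew-symmetric one, and is therefore invertible. So $V$ is a local diffeomorphism of $\Delta^\circ$.

Let $q$ be a strictly complementary equilibrium, let $J=DV(q)$, and let $r=\operatorname{rank}A_E>0$. The vectors supported on $E$ form a $J$-invariant subspace. On it, $J=I+PA_E$ with $P=\operatorname{diag}(q_i)_{i\in E}$.

The matrix $PA_E$ is similar to the skew-symmetric matrix $P^{1/2}A_EP^{1/2}$. Hence $J$ has $r$ independent complex eigenvectors with eigenvalues $1+\mathrm i\omega$, where $\omega\ne0$ is real. Their coordinates sum to zero, because $\mathbf 1^\top J=\mathbf 1^\top$.

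Split $W=W^u\oplus W^c$ according to whether the eigenvalues of $J$ have modulus greater than $1$ or at most $1$. Then $\dim W^c\le m-1-r$. Choose norms on the two summands and numbers $\mu>\nu>1$ such that $|Jv|\ge\mu|v|$ on $W^u$ and $|Jv|\le\nu|v|$ on $W^c$. Give $W$ the maximum of the two norms.

Let $\eta=(\mu-\nu)/3$. Take a closed ball $B_q$ about $q$, in the affine hull of $\Delta$, on which $V-J$ is $\eta$-Lipschitz. Let $X_q$ be the closed set of points whose forward orbits stay in $B_q$.

Suppose two points of $X_q$ have a difference $z\ne0$ with $|z^u|\ge|z^c|$. The difference $\tilde z$ of their images satisfies
$$
|\tilde z^u|\ge(\mu-\eta)|z^u|,\qquad|\tilde z^c|\le(\nu+\eta)|z^u| .
$$
So $|\tilde z^u|\ge|\tilde z^c|$ again. Iterating, the differences grow without bound, which is impossible in $B_q$. Hence $|z^u|\le|z^c|$ for all pairs in $X_q$. Thus $X_q$ is a Lipschitz graph over a subset of $W^c$, and its dimension is at most $m-1-r$.

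The interiors of countably many balls $B_q$ cover all strictly complementary equilibria. Therefore $\mathcal C(A)$ lies in a countable union of sets $\Delta^\circ\cap V^{-t}(X_q)$. Each has dimension at most $m-1-r$, since $V$ is a local diffeomorphism of $\Delta^\circ$. Each is also relatively closed and null, hence nowhere dense.

**Part 2.** If $E=[m]$, then $A=0$ and the claim is trivial. Otherwise let $q$ be a strictly complementary equilibrium, and put $2\beta=\min_{j\notin E}|(Aq)_j|\in(0,1]$.

While $\|x-q\|_1\le\beta$, the mass outside $E$ is multiplied by at most $1-\beta$ per step. Suppose $\|x^{(0)}-q\|_1\le\beta^2/3$. By (6.1) and induction, the orbit travels a total distance of at most $2\beta/3$. So it stays within distance $\beta$ of $q$ and converges.

Thus every strictly complementary equilibrium has a neighborhood of convergent points. It follows that $\mathcal C(A)$ is nonempty. It is open by continuity of $V$, since the orbit of each of its points enters such a neighborhood.

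**Part 3.** If one species beats all others, apply Lemma 4.5. Conversely, $A_E=0$ forces $E=\{i\}$ when all off-diagonal entries are nonzero, and strict complementarity then says that $i$ beats all others. So if no such species exists, Part 1 applies. ∎

### 6.4 Proof of Theorem 3.3

**Part 1.** Suppose (N) fails for $S$. The positive null vector, once normalized, shows that the essential set of $A_S$ is $S$. Since $A_S\neq0$, Theorem 3.2 shows that the points with convergent averages are null in that face.

Suppose (N) holds, and let $U\subseteq[m]$ be nonempty. A strictly complementary equilibrium $q$ of $A_U$, with support $E_U$, is a positive null vector of $A_{E_U}$. So $E_U$ is neutral, and Theorem 3.2 gives a nonempty open set of convergent points in the face.

**Part 2.** Condition (N) is invariant under scaling, so necessity follows from Part 1. Assume (N), and take $U$, $E_U$ and $q$ as above. For $j\in U\setminus E_U$,
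$$
\sum_{i\in E_U}q_i\log(1+\varepsilon a_{ij})=-\varepsilon\,(A_Uq)_j+O(\varepsilon^2),
$$
which is positive for small $\varepsilon$. By Lemma 4.5, all orbits of $V_{\varepsilon A}$ with support $U$ converge. There are finitely many sets $U$, so one $\varepsilon_0$ serves for all.

**Part 3.** If "beats" is acyclic, order the species so that $a_{ij}\ge0$ for $i<j$. In one step the partial sum $x_1+\dots+x_n$ changes by $\sum_{i\le n<j}a_{ij}x_ix_j\ge0$. So all partial sums converge, and $V$ is regular. This step allows zero entries.

Ergodicity implies (N) by Part 1. Finally, a tournament with a cycle contains a three-cycle, say $a_{12},a_{23},a_{31}>0$. Then $(a_{23},a_{31},a_{12})$ is a positive null vector of $A_{\{1,2,3\}}$, so (N) fails. ∎

### 6.5 Passage near a vertex of the four-cycle

Consider the operator (3.1). Let $\alpha_*=\min_i\alpha_i$, fix $0<\rho\le\alpha_*/8$, and put
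$$
d_i'=-\log(1-\alpha_i+4\rho)>0,\qquad r_i=d'_{i-1}/u_i .
$$
A point $x\in\Delta^\circ$ is *at stage $i$* if $x_j\le\rho$ for all $j\ne i$. Its *depths* are then $X=-\log x_{i+1}$ and $Y=-\log x_{i+2}$.

**Lemma 6.1.** *There are constants $M$ and $B$ such that, if $x$ is at stage $i$ with depths $X,Y\ge M$, then a later iterate is at stage $i+1$ with depths*
$$
X'\ge Y-B,\qquad Y'\ge r_iX-B .
$$

*Proof.* While the orbit is at stage $i$, we have $x_i\ge1-3\rho$. By (3.1), one step multiplies

- $x_{i-1}$ by at most $1-\alpha_{i-1}+4\rho<1$;
- $x_{i+1}$ by a factor between $1+\alpha_*/2$ and $1+\alpha_i$;
- $x_{i+2}$ by at most $1+x_{i+1}$.

Let $\tau$ be the first time the orbit is not at stage $i$. It is finite because $x_{i+1}$ grows geometrically. For the same reason,
$$
\sum_{t<\tau}x_{i+1}^{(t)}\le\rho\,(1+2/\alpha_*)\le1 .
$$
Hence $x_{i+2}^{(\tau)}\le e^{1-Y}$, which is at most $\rho$ if $M$ is large. The exit is therefore caused by $x_{i+1}^{(\tau)}>\rho$. This gives $\tau\ge(X+\log\rho)/u_i$. Since $i+3\equiv i-1$,
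$$
-\log x_{i+2}^{(\tau)}\ge Y-1,\qquad-\log x_{i+3}^{(\tau)}\ge d'_{i-1}\tau\ge r_i(X+\log\rho). \tag{6.2}
$$

On the edge spanned by species $i$ and $i+1$, the coordinate $z=x_{i+1}$ evolves by $z\mapsto z(1+\alpha_i(1-z))$. This map is increasing, and its positive orbits tend to $1$. So there is $n_0$ such that $V^{n_0}(x)_i<\rho$ for every point of the edge with $x_{i+1}\ge\rho$.

By continuity and compactness, the same holds for every $x\in\Delta$ with $x_{i+1}\ge\rho$ and $x_{i+2}+x_{i+3}$ sufficiently small. By (6.2), it holds for $x^{(\tau)}$ when $M$ is large.

During these $n_0$ steps each coordinate grows by a factor of at most $2^{n_0}$. So for large $M$, the point $x^{(\tau+n_0)}$ is at stage $i+1$, and (6.2) gives the bounds on its depths. ∎

### 6.6 Proof of Theorem 3.4

**Ergodic parameters.** On each proper face the relation "beats" is acyclic, so all boundary orbits converge, as in Section 6.4. For $p$ supported on the neutral set $\{2,4\}$, the quantities in Lemma 4.5 are
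$$
b_1=p_2u_1-p_4d_4,\qquad b_3=p_4u_3-p_2d_2 .
$$
If $u_1u_3>d_2d_4$, choose $p$ with $d_4/u_1<p_2/p_4<u_3/d_2$. Then $b_1,b_3>0$, so all interior orbits converge. The case $u_2u_4>d_1d_3$ is symmetric.

**Non-ergodic parameters.** Suppose both reverse inequalities hold strictly. For small $\rho$ we then have $r_1r_3>1$ and $r_2r_4>1$.

Start at stage $1$ with depths $X,Y\ge M'$. If $M'$ is large enough, Lemma 6.1 applies four times in succession. It returns the orbit to stage $1$ with depths at least
$$
r_1r_3X-B'\qquad\text{and}\qquad r_2r_4Y-B',
$$
where $B'$ is a constant. For large $M'$, both are again at least $M'$, so the orbit passes through all four stages forever. Since $x_i>1/2$ at stage $i$, the orbit does not converge. By Theorem 3.1, neither do its averages.

**The ergodic set is not semialgebraic.** First let $m=4$. Restrict to the two-parameter family (3.1) with $\alpha_3=\alpha_4=1/2$. The number $\kappa=\log(3/2)/\log2$ is irrational, and the equation $u_1u_3=d_2d_4$ becomes
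$$
1-\alpha_2=(1+\alpha_1)^{-\kappa}. \tag{6.3}
$$
On this curve $u_2u_4<d_2d_4=u_1u_3<d_1d_3$, so $u_2u_4<d_1d_3$ holds nearby. By the first two parts of the proof, every point of the curve is a boundary point of the set of ergodic parameters.

The boundary of a semialgebraic subset of the plane lies in the zero set of a nonzero polynomial. By (6.3), there would then be a nonzero polynomial $F$ with $F(s,s^{-\kappa})=0$ for $1<s<2$. This is impossible: the exponents $i-j\kappa$ are distinct for distinct pairs of integers $(i,j)$, so the functions $s^{i-j\kappa}$ are linearly independent.

For $m>4$, extend the matrix by setting $a_{ij}=1/2=-a_{ji}$ whenever $i\ge5$ and $i>j$. If the support of an orbit contains an added species, then the largest index in that support beats all the others, and the orbit converges by Lemma 4.5. So the extended operator is ergodic exactly when (3.1) is, and the same two-parameter family proves the claim. ∎

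## 7 Discussion

We have shown that an orbit of a Volterra operator has a time average only when it converges. Whether this happens on a set of positive measure is decided by the essential set of the underlying game.

For convergence of *every* orbit, condition (N) is exact when the interactions are weak or all nonzero. In the remaining cases, Theorem 3.1 reduces ergodicity to regularity, and Theorem 3.4 rules out a semialgebraic description. We do not know whether ergodicity is decidable for rational matrices. We have also not determined the behavior of the four-cycle at the threshold $u_1u_3=d_2d_4$.

Our proof shows that the averages of a divergent orbit have more than one limit point, but it does not describe their limit set. Near a simple attracting heteroclinic cycle this set is a polygon [5]. It would be interesting to know which sets occur in general, and whether logarithmic averages converge for almost every initial point.

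## Appendix A. Proof of Lemma 2.1

Tucker's theorem [13] states that for every real skew-symmetric matrix $K$ there is $v\ge0$ with $Kv\ge0$ and $v+Kv>0$ in every coordinate. Applying it to $K=-A$ and normalizing $v$ gives a strictly complementary equilibrium $q$.

If $p$ is any equilibrium, then
$$
0\ge p^\top Aq=-q^\top Ap\ge0 .
$$
So $(Aq)_i=0$ whenever $p_i>0$, and strict complementarity gives $q_i>0$. Thus the support of $q$ contains the support of every equilibrium. In particular, any two strictly complementary equilibria have the same support. ∎
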